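# Batching and Integral Multi-stage Bipartite Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching platforms often hold requests briefly and serve them in batches. Feng and Niazadeh showed that when adversarial demand arrives in $K$ batches, the optimal competitive ratio for fractional bipartite matching is $\Gamma(K)=1-(1-1/K)^K$. They asked whether an integral algorithm can reach this ratio for $K>2$. We show that it cannot, for any $K\ge3$. We also show that the optimal integral ratio is $1-1/e+\Theta(1/K)$, so a constant fraction of the benefit of batching survives with unit capacities. With vertex weights we obtain $1-1/e+\Omega(1/K^2)$. For three stages we place the optimal ratio, with or without weights, between $0.698$ and $0.701$.

Our main technique is to round a small part of a balanced fractional matching with very low variance, and to leave the rest to RANKING. A coupling with the run in which one offline vertex is deleted lets us analyze the two parts together.

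## 1. Introduction

A ride-hailing platform can wait a few seconds, collect the requests that arrive, and assign them together. The same option exists in delivery and in advertising. In advertising each resource serves many requests, so a fractional allocation is a good model. A driver serves one request and cannot be divided. This paper studies what batching is worth for such resources.

**Our Theoretical Lens.** We use the model of Feng and Niazadeh (2025), in which the online side of a bipartite graph arrives in $K$ adversarial batches. They prove that the optimal fractional competitive ratio is

$$\Gamma(K)=1-\Big(1-\frac1K\Big)^K=1-\frac1e+\frac1{2eK}+O(K^{-2}).$$

Their guarantee carries over to integral allocations when capacities are large. With unit capacities, $\Gamma(2)=3/4$ is attainable (Feng, Niazadeh and Saberi 2021). For $K\ge3$, the best guarantee we know of is the $1-1/e$ of RANKING (Karp, Vazirani and Vazirani 1990; Aggarwal et al. 2011), which ignores the batches. The first open problem of Feng and Niazadeh concerns this gap.

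> *Can a randomized integral algorithm attain $\Gamma(K)$ for $K\ge3$? If not, how much does batching help it?*

**Our Contributions.** Write $\Gamma_{\rm int}(K)$ for the optimal ratio of randomized integral algorithms on unweighted graphs, and $\Gamma^w_{\rm int}(K)$ for its vertex-weighted counterpart.

> **[Main Result]** *There are absolute constants $0<c<C<1$ such that, for every $K\ge3$,*
> $$c\ \le\ \frac{\Gamma_{\rm int}(K)-(1-1/e)}{\Gamma(K)-(1-1/e)}\ \le\ C.$$
> *Moreover, $\Gamma^w_{\rm int}(K)\ge1-1/e+\Omega(K^{-2})$, and $0.698<\Gamma^w_{\rm int}(3)\le\Gamma_{\rm int}(3)<0.701$.*

The first statement combines Theorems 1 and 4. It removes the large-capacity assumption from the unweighted $1/K$ improvement, and shows that doing so must cost a constant fraction of that improvement. The remaining statements use Theorems 2 and 3.

We do not determine $\Gamma_{\rm int}(K)$ exactly, and our constant $c$ is very small. Our bounds concern competitive ratios only, and we make no claim about running time.

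**Overview of the Main Technique.** A fractional algorithm that raises a load by $X$ in one stage gains a term of order $X^2$ over the online analysis. Over $K$ stages these terms add up to order $1/K$. Rounding with RANKING makes the loads random, and their variance can cost as much as this gain.

We reduce the variance on the first $\delta$ units of each load, for a small constant $\delta$. There, an online vertex usually proposes to a neighbor drawn from a fractional plan. A calibrated form of RANKING repairs the few failed proposals. Plain RANKING handles all load beyond $\delta$.

The analysis of RANKING needs each offline vertex to have a uniform rank given the run without it, and needs that run to leave fewer vertices free. We construct a coupling that preserves both properties in the presence of proposals.

**Organization.** Section 2 gives the model. Section 3 treats unweighted matching, and Section 4 adds vertex weights. Section 5 proves the upper bounds. Two technical proofs appear in the appendix.

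### 1.1 Further Related Literature

*Multi-stage matching.* We take the stage-wise balanced convex program, and the nested graphs behind our hard instance, from Feng and Niazadeh (2025). Lindermayr, Megow and Paul (2026) extend their fractional guarantee to algorithms with predictions. Feige (2019) studies lower-order terms when vertices arrive one at a time.

*Online rounding.* Deleting one offline vertex and splitting each match into a price and a utility is the method of Devanur, Jain and Kleinberg (2013). They also show that fractional matchings cannot be rounded online without loss; see also Buchbinder, Naor and Wajc (2023). This does not by itself separate the optimal ratios, which coincide for $K=2$ and for online arrivals. Dividing a proposal probability by an availability probability is standard in contention resolution, as in Ezra et al. (2020).

*Bayesian methods.* Our three-stage algorithm uses the minimax and posterior-matching approach that Kesselheim et al. (2026) develop for fractional problems. It also uses dependent rounding together with submodularity, as in Călinescu et al. (2011) and the two-stage analysis of Pollner, Saberi and Wikum (2025).

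## 2. Preliminaries

### 2.1 Model

The offline vertices $V$ and their weights $w_j>0$ are known in advance. In stage $k\in[K]$, a batch $U_k$ of online vertices arrives with its edges. The algorithm irrevocably matches some of them to distinct free neighbors. It earns $w_j$ for each matched $j\in V$, and the unweighted problem has $w\equiv1$. We discard isolated online vertices and write $N(t)$ for the neighborhood of $t$.

The subsets of $V$ that can be matched into $U_k$ are the independent sets of a matroid $\mathcal M_k$. Let $\mathcal P_k$ be the convex hull of their indicator vectors.

### 2.2 Competitive Ratio Analysis

The adversary fixes the input without seeing the algorithm's coins. An algorithm is $\gamma$-competitive if $\mathbb E[\mathrm{ALG}]\ge\gamma\,\mathrm{OPT}$ on every $K$-stage input. Our algorithms use probabilities computed from their own behavior on the input seen so far. These probabilities are deterministic functions of that input.

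## 3. Multi-stage Integral Matching

In this section $w\equiv1$. Set $\eta=2^{-10}$ and $\delta=\eta^2/64=2^{-26}$.

### 3.1 Proposals Followed by Ranking

**Overview of the Algorithm.** Each stage begins with a deterministic fractional plan whose loads are capped at $\delta$. Start with $a_j^{(0)}=0$. In stage $k$, choose $\hat x\ge0$ on the new edges to maximize $\sum_j\big(a_j^{(k)}-(a_j^{(k)})^2/2\big)$, where

$$X_{kj}=\sum_{t\in U_k}\hat x_{tj},\qquad a_j^{(k)}=a_j^{(k-1)}+X_{kj}\le\delta,\qquad \sum_j\hat x_{tj}\le1 .$$

For $t\in U_k$, let $h_t=\min_{j\in N(t)}a_j^{(k)}$. Moving or adding a little mass at $t$ shows that

$$\hat x_{tj}>0\ \Rightarrow\ a_j^{(k)}=h_t,\qquad\qquad \sum_j\hat x_{tj}<1\ \Rightarrow\ h_t=\delta. \tag{1}$$

Call $t$ *full* if $\sum_j\hat x_{tj}>3/4$, and then let $x_t$ be $\hat x_t$ rescaled to sum to one. Otherwise call $t$ *partial* and let $x_t=\hat x_t$. Put $\sigma_t=\sum_jx_{tj}$ and $\bar a_j=\sum_tx_{tj}$. Since $x\le\frac43\hat x$, we have $\bar a_j\le2\delta$.

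Number the online vertices $t=1,\dots,n$ stage by stage, with full vertices first within each stage.

> **Algorithm 1.** Draw independent uniform ranks $y_j\in[0,1]$. In each stage, compute the plan and then do the following.
>
> **Early steps.** For each $t$ in the batch, in order, independently draw a proposal $\pi_t\in V\cup\{\varnothing\}$ with $\Pr[\pi_t=j]=\lambda_{tj}$. If $\pi_t$ is a free vertex, match $t$ to it. Otherwise $t$ *fails*.
>
> A failed full vertex immediately *falls back*. It considers the free $j$ with $x_{tj}>0$ and $y_j\le\eta$, and takes the one of highest score $1-\omega_{tj}y_j-b_{tj}$. If no score is positive, it stays unmatched.
>
> **Late steps.** Each failed partial vertex, in order, takes its free neighbor with the largest $r_j=\kappa_j(1-y_j)$, if it has one.

We now define the parameters. Let $A_{tj}$ be the probability that no early step before $t$ matches $j$. Set

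$$\lambda_{tj}=\begin{cases}(1-2\eta)x_{tj}/A_{tj}&t\text{ full},\\ x_{tj}/A_{tj}&t\text{ partial},\end{cases}\qquad \kappa_j(t)=\prod_{\tau\le t}(1-\lambda_{\tau j}),\qquad \kappa_j=\kappa_j(n),$$

$$\Omega_j(t)=1-\frac1{4\delta}\sum_{\tau\le t}x_{\tau j}\in[\tfrac12,1],\qquad \omega_{tj}=\frac{\Omega_j(t-1)+\Omega_j(t)}{2\kappa_j(t)}.$$

By (1), every neighbor $j$ of a partial vertex has reached load $\delta$, so it receives no planned mass in later stages. Hence $\kappa_j$ is known when a late step needs it. Also, no late step touches a vertex used by a subsequent early step. In the analysis we may therefore run *all early steps first*, followed by all late steps.

The shifts $b_{tj}$ come from the next lemma, proved in Appendix A.1. Let $m_{tj}$ be the probability that $t$ takes $j$ in a fallback. Set $d_{tj}=2\eta x_{tj}-m_{tj}$ for full $t$, and $d_{tj}=0$ for partial $t$.

**Lemma 1 (Calibration).** *The shifts $b_{tj}\ge0$ can be chosen online so that $d_{tj}\ge0$ and $b_{tj}d_{tj}=0$. With this choice:*

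1. *A full vertex fails with probability $2\eta$, and a partial vertex fails with probability $1-\sigma_t$.*
2. *The early step of $t$ matches it to $j$ with probability $x_{tj}-d_{tj}$.*
3. *We have $A_{tj}\ge1-2\delta$, $\lambda_{tj}\le2x_{tj}$, $\kappa_j(t)\ge\frac12$, $\omega_{tj}\le2$, and $\sum_l\lambda_{tl}\le(1-\eta)\kappa_j(t)$.*

**Theorem 1 (Integral Multi-stage Matching).** *For every $K$, Algorithm 1 is $\big(1-\frac1e+\frac{2^{-57}}K\big)$-competitive for unweighted $K$-stage matching. It does not need to know $K$.*

**High-level Proof Overview.** We summarize the effect of the fallbacks on each offline vertex by a random *level*. We show that the total variance of the levels is $O(\eta)\sum x_{tj}^2$. The late steps lose only this much against deterministic levels. The plan gains a constant times $\sum X_{kj}^2$, which covers that loss and leaves $\Omega(1/K)$ per optimal edge.

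### 3.2 A Coupling with the Run Without One Vertex

Fix $j\in V$. The *ghost* of $j$ runs Algorithm 1 on $V\setminus\{j\}$ with the same ranks and the same numerical parameters. Its proposals $\pi'_t$ are defined as follows.

- If $\pi_t\ne j$, then $\pi'_t=\pi_t$.
- If $\pi_t=j$ for the first time and $y_j>\eta$, use a fresh coin. Set $\pi'_t=l$ with probability $\lambda_{tl}/((1-\eta)\kappa_j(t))$ for each $l\ne j$, and set $\pi'_t=\varnothing$ with the remaining probability. Lemma 1 makes this a distribution.
- In all other cases, $\pi'_t=\varnothing$.

Let $H_t$ be the event that none of $\pi_1,\dots,\pi_t$ equals $j$. Let $\mathcal G_t$ be generated by $\pi'_1,\dots,\pi'_t$ and the ranks other than $y_j$.

**Lemma 2 (Ghost Coupling).**

*(a) $\Pr[H_t,\ y_j\in dy\mid\mathcal G_t]=\kappa_j(t)\,dy$ on $[0,1]$.*

*(b) At all times, every vertex free in the ghost is free in the real run. Every online vertex that fails in the real run also fails in the ghost.*

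*(c) While $j$ is free in the real run, the two runs agree.*

*Proof.* For (a), we also show by induction that $\pi'_t$, given $\mathcal G_{t-1}$, has the law of $\pi_t$ conditioned on $\pi_t\ne j$. By (a) at time $t-1$, the event $H_{t-1}\cap\{y_j>\eta\}$ has conditional probability $(1-\eta)\kappa_j(t-1)$. So for $l\ne j$,

$$\Pr[\pi'_t=l\mid\mathcal G_{t-1}]=\lambda_{tl}+\lambda_{tj}\frac{\kappa_j(t-1)}{\kappa_j(t)}\lambda_{tl}=\frac{\lambda_{tl}}{1-\lambda_{tj}}.$$

On $H_t$, the ghost's proposals are the real ones. Thus, for every sequence $\rho$ avoiding $j$,

$$\Pr[H_t,\ y_j\in dy,\ \pi'_{\le t}=\rho]=dy\prod_{\tau\le t}\Pr[\pi_\tau=\rho_\tau]=\kappa_j(t)\,dy\,\Pr[\pi'_{\le t}=\rho].$$

The other ranks are independent of these variables, so (a) follows.

For (b), use induction over the steps. Equal proposals preserve both claims. So does a step in which only the ghost removes a vertex other than $j$.

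Suppose $\pi_t=j$. If $j$ is free, the real run takes $j$ and removes nothing else. If $j$ is not free, then it was proposed earlier or $y_j\le\eta$. In that case $\pi'_t=\varnothing$, and both runs fail.

Finally, suppose both runs choose by score or by $r$. If the real choice is free in the ghost, it is the ghost's choice too. This proves (b).

For (c), a vertex that is still free has never been proposed or chosen, so it has affected no decision. ∎

Define the level of $j$ by $\ell_j(0)=0$ and the following update. Suppose $x_{tj}>0$ and the ghost falls back at $t$. Let $\theta$ be its winning score, or zero if it makes no match, and put

$$\ell_j(t)=\max\Big\{\ell_j(t-1),\ \min\Big\{\eta,\ \frac{1-b_{tj}-\theta}{\omega_{tj}}\Big\}\Big\}. \tag{2}$$

At all other steps the level is unchanged.

By Lemma 2(c), up to null events, $j$ is free after early step $t$ exactly when $H_t$ holds and $y_j>\ell_j(t)$. It is taken by the fallback at $t$ exactly when $H_t$ holds and $\ell_j(t-1)<y_j\le\ell_j(t)$. Lemma 2(a) now gives

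$$A_{t+1,j}=\kappa_j(t)\big(1-\mathbb E\ell_j(t)\big),\qquad m_{tj}=\kappa_j(t)\,\mathbb E[\ell_j(t)-\ell_j(t-1)]. \tag{3}$$

In particular, $\mathbb E\ell_j(t)\le8\eta\delta\le\eta/2$.

### 3.3 The Levels Have Small Variance

Place all ghosts on one probability space and let $v_j(t)=\operatorname{Var}\ell_j(t)$. Let $z_{tj}$ indicate that $j$ is free before early step $t$, and put $Z_t=\sum_j\lambda_{tj}z_{tj}$. Given the ranks and all earlier coins, vertex $t$ fails with probability $1-Z_t$.

**Lemma 3.** $\operatorname{Var}Z_t\le2\sum_jx_{tj}v_j(t-1)+16\delta\|x_t\|_2^2$.

*Proof.* Drop the index $t$, and evaluate $\ell_j$ and $v_j$ at time $t-1$. Let $Z'$ be the analogue of $Z$ in the ghost of $j$. Lemma 2(c) gives $Z=Z'+\lambda_j$ when $z_j=1$. Lemma 2(b) gives $Z'+\lambda_j\le Z+\lambda_j(1-z_j)$ always. By Lemma 2(a) and (3),

$$\mathbb E[z_jZ]=\kappa_j(t-1)\,\mathbb E[(1-\ell_j)(Z'+\lambda_j)]\le A_j\,\mathbb EZ+\sqrt{v_j\operatorname{Var}Z}+2\delta\lambda_j .$$

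Multiply by $\lambda_j$ and sum. Since $\sum_j\lambda_j\le1$, we obtain

$$\operatorname{Var}Z\le\tfrac12\operatorname{Var}Z+\tfrac12\sum_j\lambda_jv_j+2\delta\|\lambda\|_2^2.$$

Now use $\lambda\le2x$. ∎

Define

$$D=\sum_{t,j}d_{tj},\qquad \mathcal V=\sum_jv_j(n),\qquad W=\sum_{t,j}x_{tj}v_j(t-1),\qquad Q=\sum_{t,j}x_{tj}^2.$$

**Proposition 1 (Low-variance Rounding).** $\frac12D+\frac14\mathcal V+W\le9\eta Q$.

*Proof.* Fix a full vertex $t$ and drop its index. Write $\ell_j,v_j$ for values before the step and $\ell'_j,v'_j$ for values after it. All sums below run over $j$ with $x_j>0$.

Let $F$ indicate that $t$ fails. Let $S$ be the winning score of its fallback, or zero if there is no fallback match. By Lemma 2(a),

$$\mathbb ES=\sum_j\Big(m_j(1-b_j)-\tfrac12\omega_j\kappa_j(t)\,\mathbb E[\ell_j'^2-\ell_j^2]\Big).$$

When $F=1$, every ghost also falls back, and its winning score is at most $S$. Thus (2) implies

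$$S\ge F\big(1-b_j-\omega_j\ell'_j-\mathbf 1\{\ell'_j=\eta\}\big)\qquad\text{for every }j.$$

Average these inequalities with weights $x_j$, which sum to one. Using $\mathbb EF=2\eta$ and $b_jd_j=0$, we obtain

$$\sum_j\Big(d_j+\tfrac12\omega_j\kappa_j(t)\,\mathbb E[\ell_j'^2-\ell_j^2]\Big)\le\sum_jx_j\Big(\omega_j\mathbb E[F\ell'_j]+\Pr[\ell'_j=\eta]\Big). \tag{4}$$

We use three estimates. First, (3) gives

$$\tfrac12\kappa_j(t)\,\mathbb E[\ell_j'^2-\ell_j^2]\ge\tfrac12\kappa_j(t)(v'_j-v_j)+m_j\mathbb E\ell_j .$$

Second, $\mathbb E[F\ell_j]=\mathbb E[(1-Z)\ell_j]$ and $\mathbb E[\ell'_j-\ell_j]\le4\eta x_j$. Therefore

$$\mathbb E[F\ell'_j]\le2\eta\,\mathbb E\ell_j+\tfrac12(\operatorname{Var}Z+v_j)+4\eta x_j .$$

Third, Chebyshev's inequality gives $\Pr[\ell'_j=\eta]\le4v'_j/\eta^2$.

Substitute these into (4). The terms containing $\mathbb E\ell_j$ combine to $-d_j\omega_j\mathbb E\ell_j\ge-d_j/2$ on the left. With $\omega_j\le2$, $16\delta\le\eta$ and Lemma 3, we get

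$$\tfrac12\sum_jd_j+\tfrac12\sum_j\omega_j\kappa_j(t)(v'_j-v_j)\le9\eta\|x\|_2^2+3\sum_jx_jv_j+\frac4{\eta^2}\sum_jx_jv'_j. \tag{5}$$

Let $\Phi(t)=\frac12\sum_{j\in V}\Omega_j(t)v_j(t)$. The definition of $\omega$ gives

$$\Phi(t)-\Phi(t-1)=\tfrac12\sum_j\omega_j\kappa_j(t)(v'_j-v_j)-\frac1{16\delta}\sum_jx_j(v_j+v'_j).$$

Since $1/(16\delta)=4/\eta^2\ge4$, inequality (5) yields

$$\Phi(t)-\Phi(t-1)+\tfrac12\sum_jd_j+\sum_jx_jv_j\le9\eta\|x\|_2^2 .$$

This also holds for partial $t$, where $v'=v$ and $d=0$. Sum over $t$, and use $\Phi(0)=0$ and $\Phi(n)\ge\mathcal V/4$. ∎

### 3.4 Primal-dual Analysis of Algorithm 1

Let $\phi(r)=1-e^{-r}$. When a late step matches $t$ to $l$, set $\alpha_t=\phi(r_l)$ and $\beta_l=e^{-r_l}$. All other $\alpha$ and $\beta$ are zero, so their total is the number of late matches.

**Lemma 4 (Late Steps).** *For every edge $(t,j)$ with $t$ partial,*

$$\mathbb E[\alpha_t+\beta_j]\ge(1-\sigma_t)\phi(1-\bar a_j)-v_j(n)-\tfrac12\operatorname{Var}Z_t .$$

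*Proof.* Put $s=\kappa_j(1-\ell_j(n))$. By Lemma 2(a), given $\mathcal G_n$, the event that $j$ survives the early steps with $r_j\in dr$ has probability $\mathbf 1\{0<r<s\}\,dr$.

Let $F\le F'$ indicate that $t$ fails in the real run and in the ghost of $j$. Let $\theta$ be the largest $r$ among the ghost's free neighbors of $t$ at its late turn, or zero if there are none. Lemma 2(b) gives $\alpha_t\ge F\phi(\theta)$.

Suppose $F'=1$, vertex $j$ survives the early steps, and $r_j>\theta$. By Lemma 2(c), $j$ is matched no later than the late step of $t$. Hence $\mathbb E\beta_j\ge\mathbb E[F'(\phi(s)-\phi(\theta))^+]$, and so

$$\mathbb E[\alpha_t+\beta_j]\ge\mathbb E[F\phi(s)].$$

Full vertices precede partial ones within a stage, and later stages plan nothing on $j$. So $s$ is determined before early step $t$, which gives $\mathbb E[F\phi(s)]=\mathbb E[(1-Z_t)\phi(s)]$.

We have $|\phi'|,|\phi''|\le1$ and $\operatorname{Var}s\le v_j(n)$. Therefore

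$$\operatorname{Cov}(Z_t,\phi(s))\le\tfrac12\big(\operatorname{Var}Z_t+v_j(n)\big),\qquad \mathbb E\phi(s)\ge\phi(\mathbb Es)-\tfrac12v_j(n).$$

Finally, $\mathbb EZ_t=\sigma_t$, and $\mathbb Es\ge1-\bar a_j$ by (3) and Lemma 1. ∎

*Proof of Theorem 1.* Let $M^*$ be a maximum matching, and put $Y_j=\sum_kX_{kj}^2$.

[*Step i*] *Bounding the rounding loss.* Lemma 3 and Proposition 1 give

$$D+\mathcal V+\tfrac12\sum_t\operatorname{Var}Z_t\le D+\mathcal V+W+8\delta Q\le37\eta Q .$$

Also $Q\le\frac{16}9\sum_jY_j$, and $\frac{16}9\cdot37\eta<0.065$. The expected number of early matches is $\sum_t\sigma_t-D$. Lemma 4 therefore implies

$$\mathbb E[\mathrm{ALG}]\ge\sum_t\sigma_t+\sum_{(t,j)\in M^*}(1-\sigma_t)\phi(1-\bar a_j)-0.065\sum_jY_j. \tag{6}$$

[*Step ii*] *Charging the plan to optimal edges.* Put $\epsilon=1/(16K)$ and define

$$g(a)=e^{a-1}-\epsilon(\delta-a)\qquad(0\le a\le\delta).$$

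Then $\frac14\le g\le1$, $g'\ge1/e$, and $1-g(\delta)=\phi(1-\delta)$.

Let $o_j=\bar a_j-a_j^{(K)}$ be the mass added to $j$ by rescaling. By (1), it is all added in the stage in which $j$ reaches $\delta$. Hence $o_j^2\le Y_j/9$.

Split each unit of $x_{tj}$ into $1-g(h_t)$ for $t$ and $g(h_t)$ for $j$. Assign each term of the second sum in (6) to its online vertex. By (1), vertex $j$ receives

$$\sum_kX_{kj}\,g(a_j^{(k)})+o_jg(\delta).$$

This is at least $Y_j/(2e)$. Thus vertices outside $M^*$ contribute a nonnegative amount to (6), even after the loss is subtracted.

Now fix $(t,j)\in M^*$ with $t\in U_k$, and let $a=a_j^{(k)}\ge h_t$. If $t$ is full, it receives at least $1-g(a)$. If $t$ is partial, then $a=\delta$, and it receives at least

$$\phi(1-\delta-o_j)\ge1-g(\delta)-g(\delta)o_j-o_j^2/2 .$$

Using $g'\ge1/e$ for stages up to $k$, and $g\ge\frac14$ for later stages,

$$\sum_{k'}X_{k'j}\,g(a_j^{(k')})\ge\int_0^ag+\frac{Y_j}{2e}.$$

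The net contribution of the edge to (6) is therefore at least

$$1-g(a)+\int_0^ag+\Big(\frac1{2e}-\frac1{18}-0.065\Big)Y_j .$$

The coefficient of $Y_j$ exceeds $1/16$, and $Y_j\ge a^2/K$ by Cauchy–Schwarz. So the contribution is at least

$$1-\frac1e+\epsilon\Big((\delta-a)(1-a)+\frac{a^2}2\Big)\ge1-\frac1e+\frac{\epsilon\delta^2}2=1-\frac1e+\frac{2^{-57}}K .$$

Here we used $1-a\ge(\delta+a)/2$. Summing over $M^*$ proves the theorem. ∎

## 4. Extension: Vertex Weights

With weights, a lightly loaded vertex can compete with a heavily loaded one of larger weight. The early and late steps then no longer separate, so we use different algorithms.

### 4.1 Any Number of Stages

**Theorem 2.** *For every $K$, $\Gamma^w_{\rm int}(K)\ge1-\frac1e+\frac1{11000K^2}$.*

**Overview of the Algorithm.** We run a batched form of RANKING that slightly favors the vertices an optimal solution could use in the current stage.

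Put $\mu=1/(20K)$, and define $\Psi$ and $u$ on $[0,1]$ by

$$\Psi(s)=1-e^{-s}+\mu^2\int_0^se^{r-s}r(1-r)\,dr,\qquad u(s)=1-\Psi'(s)=\Psi(s)-\mu^2s(1-s).$$

Then $\Psi(1)=1-1/e+(3/e-1)\mu^2$ and $\Psi'\ge1/e-\mu^2/6$. It follows that $u(0)=0$, $u\le1$ and $u'\ge1/3$.

> **Algorithm 2.** Draw independent uniform ranks $r_j\in[0,1]$. In stage $k$, choose the deterministic vector $p\in\mathcal P_k$ specified below. Give each free vertex the score $\nu_j=w_j(1+p_j^2/6)\,u(r_j)$. Match a maximum-score independent set of free vertices in $\mathcal M_k$.

The ghost of $j$ is now the run without $j$, using the same vectors $p$. In stage $k$, let $\tau_j$ be the largest $z$ such that the ghost's free vertices of score at least $z$ span $j$. Set $\tau_j=0$ if there is no such $z$, and $\tau_j=\infty$ if $j$ is a loop. Define $s_j^{(0)}=1$ and

$$s_j^{(k)}=\max\big\{r\in[0,s_j^{(k-1)}]:w_j(1+p_j^2/6)u(r)\le\tau_j\big\}.$$

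The greedy algorithm takes a vertex exactly when the free vertices of higher score do not span it. This has two consequences. First, every vertex free in the ghost is free in the real run, by induction over stages. Second, the runs agree while $j$ is free. Thus $j$ is free after stage $k$ exactly when $r_j\le s_j^{(k)}$, and $s_j^{(k)}$ is independent of $r_j$.

The vector $c(p)=\big(w_j\mathbb E\Psi(s_j^{(k)})\big)_j$ is continuous in $p$. Brouwer's theorem gives a fixed point of the map sending $p$ to the projection of $p+c(p)$ onto $\mathcal P_k$. We choose this fixed point. It satisfies

$$c(p)\cdot p\ge c(p)\cdot p'\qquad\text{for all }p'\in\mathcal P_k. \tag{7}$$

*Proof of Theorem 2.* Fix a stage, and let $T$ be the set it matches. Set $\nu_j=0$ for vertices already matched, and put $R_z=\{j:\nu_j\ge z\}$. For $0<z<\max(\nu_j,\tau_j)$, the set $R_z$ spans $j$. Since $p\in\mathcal P_k$,

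$$\sum_{j\in T}\nu_j=\int_0^\infty\operatorname{rank}(R_z)\,dz\ge\sum_{j:\,p_j>0}p_j\max(\nu_j,\tau_j).$$

The weight earned is $\sum_{j\in T}(w_j-\nu_j)+\sum_{j\in T}\nu_j$. We bound the part attributed to $j$, conditional on the other ranks. Abbreviate

$$p=p_j,\quad s=s_j^{(k-1)},\quad s'=s_j^{(k)},\quad \Delta=s-s',\quad u_0=u(s'),\quad J=\int_{s'}^s(u(r)-u_0)\,dr\ge\frac{\Delta^2}6 .$$

Averaging over $r_j$ and dividing by $w_j$, this part is at least

$$\Psi(s)-\Psi(s')-\frac{p^2}6(\Delta u_0+J)+p\Big(\big(1+\tfrac{p^2}6\big)u_0+J\Big).$$

Its excess over $\Psi(s)-\Psi(s')+pu_0$ is at least

$$\frac{p^2u_0}6(p-\Delta)+\frac{5p\Delta^2}{36}\ge\frac{pu_0}{36}(6p^2-6p\Delta+5\Delta^2)\ge\frac{p^3u_0}9\ge\frac{p^3s'}{27}.$$

By the arithmetic–geometric mean inequality,

$$\frac{p^3s'}{27}+2\mu^3(1-s')\ge p\mu^2s'(1-s')=p\big(\Psi(s')-u_0\big).$$

So $j$ accounts for at least $w_j\big(\Psi(s)-\Psi(s')+p\Psi(s')-2\mu^3(1-s')\big)$.

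Let $B_k$ be the offline vertices that a fixed optimum matches in stage $k$. Apply (7) with $p'=\mathbf 1_{B_k}$ and sum over stages. Since $\sum_jw_j\mathbb E[1-s_j^{(k)}]\le\mathbb E[\mathrm{ALG}]$, we obtain

$$(1+2K\mu^3)\,\mathbb E[\mathrm{ALG}]\ge\sum_jw_j\big(\Psi(1)-\mathbb E\Psi(s_j^{(K)})\big)+\sum_k\sum_{j\in B_k}w_j\mathbb E\Psi(s_j^{(k)}).$$

The right side is at least $\Psi(1)\,\mathrm{OPT}$, because $\Psi$ is increasing and $s_j^{(k)}\ge s_j^{(K)}$. Finally, $2K\mu^3=\mu^2/10$ and $\Psi(1)<0.64$. The ratio is therefore at least $1-1/e+0.039\mu^2$, which implies the claim. ∎

### 4.2 Three Stages

**Theorem 3.** $\Gamma^w_{\rm int}(3)\ge\frac{19}{27}-\frac1{192}>0.698$.

*Proof.* Fix $V$ and $w$. Only the three matroids matter, so there are finitely many inputs and deterministic strategies. By the minimax theorem, it suffices to attain the ratio in expectation against any known prior. Let $B_1,B_2,B_3$ be the offline sets used by an optimum. We condition on $\mathcal M_1$ throughout.

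In stage 1, put $a_j=\Pr[j\in B_1]$, and take a fractional matching with offline degrees $a$. Apply the dependent rounding of Gandhi et al. (2006). It repeatedly makes a mean-zero alternating change along a cycle or maximal path of fractional edges, until the matching is integral.

Each change moves the offline degrees along a direction $e_j$ or $e_j-e_l$, or leaves them fixed. The multilinear extension of a submodular function is convex in these directions. So the set $S$ left free satisfies $\mathbb Ef(S)\ge\mathbb Ef(\tilde S)$ for every submodular $f$. Here $\tilde S$ contains each $j$ independently with probability $1-a_j$.

In stage 2, put $p_j=\Pr[j\in B_2\mid\mathcal M_2]$ and $q_j=\Pr[j\in B_3\mid\mathcal M_2]$. Match a maximum-weight independent subset of $S$ under the weights $c_j=w_j(1-q_j)$. In stage 3, match optimally. Given $\mathcal M_2$ and $S$, the last two stages earn at least

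$$\sum_{j\in S}w_jq_j+\rho_c(S)$$

in expectation. Here $\rho_c$ is the weighted rank function of $\mathcal M_2$, which is submodular.

We claim that

$$\mathbb E\rho_c(\tilde S)\ge\sum_jc_jp_j\big(1-a_j^{1/p_j}\big), \tag{8}$$

where terms with $p_j=0$ are zero. Decomposing $c$ into level sets and restricting the matroid, we may assume $c\equiv1$. We may also discard vertices with $p_j=0$ and, by continuity, assume $a_j>0$.

Give $j$ an independent Poisson process of rate $p_j$ on $[0,T_j]$, where $T_j=\ln(1/a_j)/p_j$. Let $R_z$ contain the vertices with a point after time $z$, and put $f(z)=\mathbb E\operatorname{rank}(R_z)$. Then $R_0$ has the law of $\tilde S$.

Since $p\in\mathcal P_2$, the span of $R_z$ has $p$-mass at most $\operatorname{rank}(R_z)$. Hence, for almost every $z$,

$$-f'(z)\ge\sum_{j:\,T_j>z}p_j-f(z).$$

Multiplying by $e^{-z}$ and integrating proves (8).

Fix $j$ and drop its index. Its expected contribution, divided by $w_j$, is at least

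$$a+\mathbb E\big[(1-a)q+(1-q)p(1-a^{1/p})\big].$$

Define

$$h(a)=\inf_{0<p\le1}\big\{(1-a)(1-p)+p^2(1-a^{1/p})\big\}\le1-a .$$

The expression inside the expectation is at least $h(a)(p+q)$. Indeed, both sides are affine in $q\in[0,1-p]$, and the inequality holds at both endpoints.

Put $z=\mathbb E[p+q]\in[0,1-a]$. Checking endpoints again gives

$$a+h(a)z\ge(a+z)\big(a+(1-a)h(a)\big).$$

The factor $a+z$ is the probability that the optimum matches $j$. Appendix A.2 shows that $a+(1-a)h(a)\ge\frac{19}{27}-\frac1{192}$, which completes the proof. ∎

## 5. Competitive Ratio Upper-bound

**Theorem 4 (Separation from Fractional Matching).** *For every $K\ge3$,*

$$\Gamma_{\rm int}(K)\le\Gamma(K)-\frac1{K^2}\Big(1-\frac1K\Big)^{K-2}\Big(1-\frac2K\Big)^K<\Gamma(K).$$

*In particular, $\Gamma_{\rm int}(3)\le511/729<0.701$. As $K\to\infty$,*

$$\Gamma_{\rm int}(K)\le\Gamma(K)-\frac{14/9-e^{1/3}}{2eK}+O(K^{-2}),$$

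*where $14/9-e^{1/3}>0.159$.*

**High-level Proof Overview.** We begin with the nested instance of Feng and Niazadeh and then split the surviving offline vertices into small random groups. A fractional algorithm could give every group the same remaining capacity. For an integral algorithm, the number of free vertices in a group fluctuates, and this causes additional waste.

### 5.1 Proof of Theorem 4

Fix $2\le m<K$, put $\rho=1-1/K$, and let $n=|V|$ be a large multiple of $K^K$. Start with $V_1=V$.

- In each stage $k\le K-m$, present $|V_k|/K$ online vertices, each adjacent to all of $V_k$. Then retire a uniformly random $1/K$ fraction of $V_k$, leaving $V_{k+1}$.
- Partition $V_{K-m+1}$ uniformly into groups of size $K$. In each of the next $m-1$ stages, give every group one online vertex adjacent to all its current members. Then retire one uniformly random member of each group.
- In the last stage, give every remaining offline vertex its own online neighbor.

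Matching each batch to the vertices retired after it, and the last batch to the rest, gives a perfect matching. A vertex retired while free is never matched, and we call it *wasted*. By Yao's principle, it suffices to bound the expected waste of a deterministic algorithm from below.

After stage $k\le K-m$, the expected free fraction of $V_k$ is at least $1-k/K$. That stage therefore wastes at least $n\rho^{k-1}(1-k/K)/K$ in expectation.

By concentration of sampling without replacement, the free fraction of $V_{K-m+1}$ is at least $m/K-o(1)$ with probability $1-o(1)$. So, up to $o(1)$ as $n\to\infty$, the initial number of free vertices in a group stochastically dominates $N\sim\mathrm{Bin}(K,m/K)$.

The $i$-th online vertex of a group lowers its free fraction by at most $1/(K-i+1)$. Random retirement preserves that fraction in expectation. Conditioning on the initial number of free vertices, each group thus wastes at least $\mathcal W-o(1)$ in expectation, where

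$$\mathcal W=\sum_{i=1}^{m-1}\mathbb E\Big(\frac NK-L_i\Big)^+,\qquad L_i=\sum_{l=0}^{i-1}\frac1{K-l}.$$

Put

$$\mathcal W_0=\sum_{i=1}^{m-1}\rho^{i-1}\frac{m-i}K=m-K+K\rho^m .$$

The same identity with $m=K$ gives $\sum_{k=1}^{K-1}\rho^{k-1}(1-k/K)/K=\rho^K$. Adding the waste of the two phases and letting $n\to\infty$, we obtain

$$\Gamma_{\rm int}(K)\le\Gamma(K)-\rho^{K-m}\,\frac{\mathcal W-\mathcal W_0}K. \tag{9}$$

For $m=2$, we have $\mathcal W_0=1/K$ and $\mathcal W=(1+\Pr[N=0])/K$. This proves the first bound.

For the second bound, take $m=\lfloor K/3\rfloor$. Put $s=m/K$, $x=N/K$ and $K'=K+\frac12$. Convexity of $1/z$ gives $L_i\le\ln\frac{K'}{K'-i}$.

Suppose $x\le0.4$ and $K$ is large. Since $\ln\frac32>0.4$, the function

$$z\mapsto\Big(x-\ln\frac{K'}{K'-z}\Big)^+$$

vanishes at $z=m-1$. Its integral over $[0,m-1]$ is $K'(x-1+e^{-x})$, and its derivative has total variation $O(1/K)$. The trapezoid rule gives, uniformly in $x \le 0.4$,

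$$\sum_{i=1}^{m-1}(x-L_i)^+\ge K(x-1+e^{-x})-\frac{1-e^{-x}}2-O(1/K).$$

The event $x>0.4$ has probability exponentially small in $K$. Moreover,

$$\mathbb Ee^{-x}=e^{-s}\Big(1+\frac{s(1-s)}{2K}+O(K^{-2})\Big),\qquad \rho^m=e^{-s}\Big(1-\frac s{2K}+O(K^{-2})\Big).$$

It follows that

$$\mathcal W-\mathcal W_0\ge\tfrac12\big(e^{-s}(1+2s-s^2)-1\big)-O(1/K).$$

Substitute this into (9), using $\rho^{K-m}=e^{s-1}+O(1/K)$ and $s=\frac13+O(1/K)$. ∎

## 6. Conclusion and Discussions

From three stages onward, integral matching has a strictly smaller competitive ratio than fractional matching. In unweighted graphs, batching still improves on $1-1/e$ by the same order, $1/K$. A platform with indivisible resources therefore benefits from batching, although the fractional analysis overstates the benefit.

Two questions remain open. The first is the exact integral ratio, even for $K=3$, where our bounds differ by less than $0.003$. The second is the order of the improvement with vertex weights, which we have placed between $1/K^2$ and $1/K$.

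## Appendix A. Missing Proofs

### A.1 Proof of Lemma 1

We use induction on $t$. Part 2 for earlier steps gives $A_{tj}\ge1-2\delta$, so $\lambda_{tj}\le x_{tj}/(1-2\delta)$. Since $3/4\le1-2\eta$,

$$\sum_l\lambda_{tl}\le\frac{1-2\eta}{1-2\delta},\qquad \kappa_j(t)\ge1-\sum_{\tau\le t}\lambda_{\tau j}\ge\frac{1-4\delta}{1-2\delta}.$$

Part 3 follows because $4\delta\le\eta$.

The proposal is independent of the past, so it matches $t$ to $j$ with probability $\lambda_{tj}A_{tj}$. This proves part 1, and gives part 2 by the definition of $d_{tj}$.

It remains to choose the shifts for a full vertex $t$. Let $S(b)$ be the winning fallback score under shifts $b$, or zero if there is no fallback match. The function $b\mapsto\mathbb ES(b)$ is convex and nonnegative. Ties have probability zero, so it is differentiable, with partial derivatives $-m_{tj}$.

Minimize $\mathbb ES(b)+2\eta\sum_jx_{tj}b_j$ over $b\ge0$, using only coordinates with $x_{tj}>0$. A minimizer exists because the objective tends to infinity with $b$. The gradient of the objective is $(d_{tj})_j$. The optimality conditions are therefore exactly $d_{tj}\ge0$ and $b_jd_{tj}=0$. ∎

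### A.2 The Inequality in Theorem 3

By continuity assume $0<a<1$. Put

$$G=a+(1-a)^2-\frac{(1-a)^3}4=\frac{19}{27}+\Big(a-\frac13\Big)^2\frac{5+3a}{12}\ge\frac{19}{27}.$$

In each range of $p$, bound $a^{1/p}$ as in the table. The first two bounds use convexity in the exponent. Then minimize the resulting quadratic over all real $p$.

| Range | Upper bound on $a^{1/p}$ | Lower bound on $a+(1-a)\big[(1-a)(1-p)+p^2(1-a^{1/p})\big]$ |
|---|---|---|
| $\frac12\le p\le1$ | $(2-\frac1p)a+(\frac1p-1)a^2$ | $G$ |
| $\frac13\le p\le\frac12$ | $(3-\frac1p)a^2+(\frac1p-2)a^3$ | $G-\dfrac{a^2(1-a)^3}{4(1+2a)}$ |
| $0<p\le\frac13$ | $a^3$ | $G-\dfrac{a^3(1-a)^2}{4(1+a+a^2)}$ |

For the second row, use $1+2a\ge\sqrt{8a}$ and $a(1-a)^2\le4/27$. They give

$$\frac{a^2(1-a)^3}{1+2a}\le\sqrt{\frac{(4/27)^3}8}<\frac1{48}.$$

For the third row, use $1+a+a^2\ge3a$ and $a^2(1-a)^2\le1/16$. They give

$$\frac{a^3(1-a)^2}{1+a+a^2}\le\frac1{48}.$$

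Every row is therefore at least $\frac{19}{27}-\frac1{192}$. ∎
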